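\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\A}{\operatorname{A}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\ol}{\overline}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Non-formal $c$-arrangements]{Real homotopy theory of $c$-arrangements: non-formality in odd codimension}
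\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The configuration space of points in $\BR^c$ is formal, by a theorem of Kontsevich whose proof rests on semi-algebraic differential forms. This space is the basic example of the complement of a $c$-arrangement in the sense of Goresky and MacPherson. We prove that for every $c\geq3$, and in particular for every odd $c\geq 3$, there is a $c$-arrangement whose complement is not formal. For odd $c$ the failure is invisible to operations of arity less than $2c$. The examples are sums of $c$ real realizations of one matroid, and the obstruction is the Euler class of a flat vector bundle of rank $2c$.
\end{abstract}

\maketitle

\tableofcontents

\parskip=5pt
\parindent=0cm

\section{Introduction}

Let us first recall some results on formality. A space is \emph{formal} if Sullivan's commutative differential graded algebra (CDGA) of polynomial forms on it is quasi-isomorphic to its cohomology. For simply connected spaces of finite type, it makes no difference whether one works over $\BQ$, $\BR$ or $\BC$ \cite{Sul}. Brieskorn's theorem on logarithmic forms shows that complements of complex hyperplane arrangements are formal \cite{Bri}. Kontsevich proved that the configuration space of $n$ points in $\BR^c$ is formal for every $c$, as part of the formality of the little cubes operad \cite{Kon,LaVo}. The theory of semi-algebraic forms of Hardt, Lambrechts, Turchin and Voli\'c \cite{HLTV} was developed to support that proof.

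Both theorems concern semi-algebraic sets of the same kind. Following Goresky and MacPherson \cite{GM}, a \emph{$c$-arrangement} is a finite family of linear subspaces of codimension $c$ in a real vector space, all of whose intersections have codimension divisible by $c$. Such a family defines a matroid, and the cohomology of its complement has a presentation of Orlik--Solomon type \cite{dLS}. It is natural to ask whether the theorems of Brieskorn and Kontsevich are instances of a formality theorem for all $c$-arrangements.

For complex subspaces the answer is yes. De Concini and Procesi \cite{DP} and Yuzvinsky \cite{Yuz} constructed combinatorial models for all complex subspace arrangements. From these, Feichtner and Yuzvinsky deduced formality whenever the intersection lattice is geometric \cite{FY}. The non-formal complements of Denham and Suciu \cite{DS} have non-geometric lattices. Real $2$-arrangements are known to behave differently from complex ones \cite{Zie,MaSu}, but we know of no published non-formal $c$-arrangement with $c\geq3$.

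The case for formality is strongest when $c$ is odd. The antipodal map then forces all operations of arity between $3$ and $2c-1$ to vanish (Proposition~\ref{P:odd}). Also, the normal spaces of the subspaces have odd dimension, so they carry no rational Euler class. The goal of this paper is to show that formality fails even so.

To state the result, suppose that $\calA^1,\dots,\calA^c$ are real hyperplane arrangements with the same index set and the same matroid. Taking the direct sum of corresponding hyperplanes gives a $c$-arrangement $\calA^1\oplus\dots\oplus\calA^c$. Configuration spaces are the case in which every summand is the braid arrangement.

\begin{thm}\label{T:main}
For every $c\geq3$ there are real hyperplane arrangements $\calA^1,\dots,\calA^c$ in $\BR^{2c+5}$, all realizing the same matroid, such that the complement of the $c$-arrangement $\calA^1\oplus\dots\oplus\calA^c$ is not formal.
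\end{thm}

This is sharp in two respects. If two of the summands coincide, then the complement is formal (Theorem~\ref{T:formal}). For odd $c$, the rank $2c+5$ cannot be lowered below $2c-2$ (Proposition~\ref{P:odd}). In particular, in each codimension $c\geq3$ some matroid has both a formal and a non-formal realization.

The examples come from flat bundles. Given flat plane bundles $E^1,\dots,E^c$ on a triangulated manifold of dimension $2c$, we place a line in each plane at each vertex. The hyperplanes record when a line passes through the origin and when the three lines of a triangle are concurrent. We show that formality would force the Euler number of $E^1\oplus\dots\oplus E^c$ to vanish. By Milnor's examples \cite{Mil}, it need not.

Two earlier ideas enter the proof. Over a single simplex, the concurrency hyperplanes form the discriminantal arrangement of Manin and Schechtman \cite{MS}. The algebraic vanishing we need, Lemma~\ref{L:EPY}, is a variant of a theorem of Eisenbud, Popescu and Yuzvinsky \cite{EPY}.

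\subsection{Outline of the paper}

\textbullet\ \ In Section~\ref{S:Background} we review bar cochains and the cohomology of $c$-arrangements.

\textbullet\ \ In Section~\ref{S:Positive} we give two sufficient conditions for formality. They are not used in the proof of Theorem~\ref{T:main}.

\textbullet\ \ In Section~\ref{S:Construction} we construct the arrangements. We show that formality would produce a rational section of a certain forgetful map.

\textbullet\ \ In Section~\ref{S:Vanishing} we prove a vanishing theorem over one simplex. It says that such a section can be pushed to infinity, homologically and in a range of degrees.

\textbullet\ \ In Section~\ref{S:Proof} we assemble the simplices, obtain a lift of the fundamental class to the punctured bundle, and deduce Theorem~\ref{T:main}.

\textbullet\ \ In Section~\ref{S:Discussion} we explain what the argument does not settle.

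\section{Background}\label{S:Background}

We fix $c\geq3$. We write $\A(Z)$ for the CDGA of rational polynomial forms on a space $Z$, and $\Ho(Z)$ for its rational cohomology. Our reference for Sullivan models is \cite{FHT}.

\subsection{Review of bar cochains}

Let $R$ be a CDGA and let $P,Q$ be differential graded $R$-modules. The complex of \emph{bar cochains}
\[
\Gamma_R(P,Q)=\prod_{p\geq0}\Hom_\BQ(R^{\otimes p}\otimes P,Q)[-p]
\]
computes derived $R$-linear maps from $P$ to $Q$. It is strictly functorial: a morphism $R'\to R$, together with $R'$-linear maps $P'\to P$ and $Q\to Q'$, induces a map $\Gamma_R(P,Q)\to\Gamma_{R'}(P',Q')$.

This complex is the product totalization of a double complex, with \emph{bar degree} $p$ and \emph{internal degree} $q$. Filtering by $p$ gives a spectral sequence with
\[
E_2^{p,q}=\Ext^p_{\Ho(R)}(\Ho(P),\Ho(Q))^q .
\]
We use two standard facts about product totalizations of double complexes with $p\geq0$.
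\begin{itemize}
\item If $E_2^{p,q}=0$ whenever $p+q=d$, then the cohomology vanishes in degree $d$. Indeed, a cocycle of filtration $p$ can be moved to filtration $p+1$ by the coboundary of an element of filtration $p-1$, and these corrections converge in the product.
\item A map that is an isomorphism on $E_2$ is a quasi-isomorphism.
\end{itemize}

\begin{definition}\label{D:trunc}
For such a double complex $\Gamma$, let $\ol\Gamma$ be its quotient by all elements of internal degree less than $1-2c$ and by the internal coboundaries of internal degree $1-2c$.
\end{definition}

This truncation is functorial. The $E_1$ and $E_2$ terms of $\ol\Gamma$ agree with those of $\Gamma$ for $q\geq1-2c$ and vanish for $q<1-2c$.

\subsection{Review of $c$-arrangements}\label{S:review}

Let $\calB$ be a $c$-arrangement in $V$, with complement $M(\calB)$. The \emph{rank} of a set of members is the codimension of their intersection divided by $c$. Each member $h$ is the kernel of a surjection $V\to\BR^c$. Pulling back a generator of $\Ho^{c-1}(\BR^c\setminus0)$ gives a class $g_h$ with $g_h^2=0$. We say that a class of degree $j(c-1)$ has \emph{weight} $j$.

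Let $\calB^h$ be the $c$-arrangement induced on $h$. There is an exact sequence
\begin{equation}\label{E:delres}
0\to\Ho^*(M(\calB\setminus h))\to\Ho^*(M(\calB))\to\Ho^{*-c+1}(M(\calB^h))\to0
\end{equation}
of modules over $\Ho(M(\calB\setminus h))$, and the $g_h$ generate $\Ho(M(\calB))$. Both statements follow by induction from the Gysin sequence, whose Gysin map vanishes because $c-1$ does not divide $c$. In particular the cohomology lives in weights between $0$ and the rank of $\calB$.

By \cite[\S5]{dLS}, a complete set of relations consists of graded commutativity, the relations $g_h^2=0$, and one relation
\begin{equation}\label{E:circuit}
\sum_{h\in C}\pm\prod_{k\in C\setminus h}g_k=0
\end{equation}
for each circuit $C$ of the matroid.

We also need the Goresky--MacPherson formula \cite{GM}, which holds for any arrangement of linear subspaces of $V$ with complement $M$:
\begin{equation}\label{E:GM}
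\widetilde{\Ho}{}^j(M)\cong\bigoplus_{F\neq V}\widetilde{\Ho}_{\codim F-2-j}(V,F).
\end{equation}
Here $F$ runs over the intersections of members, and $(V,F)$ is the order complex of the intersections strictly between $V$ and $F$.

\section{Two sufficient conditions for formality}\label{S:Positive}

\begin{prop}\label{P:odd}
Let $c$ be odd and let $\calB$ be a $c$-arrangement. Then $M(\calB)$ has a minimal $C_\infty$-model with $m_k=0$ for $3\leq k<2c$. If $\calB$ has rank less than $2c-2$, then $M(\calB)$ is formal.
\end{prop}
\begin{proof}
The antipodal map acts on weight $j$ by $(-1)^j$. Choose an equivariant contraction of $\A(M(\calB))$ onto its cohomology. Homotopy transfer \cite{CG} gives strictly unital operations $m_k$ that commute with this involution.

A nonzero $m_k$ lowers the total weight by an integer $m$ with $k=2+m(c-1)$, and $m$ must be even. So $k\geq3$ forces $m\geq2$ and $k\geq2c$. The inputs of such an operation have positive weight, so its output has weight at least $k-m=2+m(c-2)\geq2c-2$.
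\end{proof}

The next theorem contains the formality of configuration spaces, considered one at a time. Its proof combines Brieskorn's theorem with the principle that purity implies formality \cite{CH}. The idea of drawing the weights from one complex direction is used for little cubes in \cite{BH}.

\begin{thm}\label{T:formal}
Let $\calA'$ be a complex hyperplane arrangement and $\calA''$ a $(c-2)$-arrangement with the same index set $I$ and the same matroid. Then $M(\calA'\oplus\calA'')$ is formal. In particular, $M(\calA^1\oplus\dots\oplus\calA^c)$ is formal if $\calA^1=\calA^2$.
\end{thm}
\begin{proof}
For $S\subset I$, let $M'_S$ and $M''_S$ be the complements of the subarrangements of $\calA'$ and $\calA''$ indexed by $S$. The open sets $M'_S\times M''_{I\setminus S}$ cover $M=M(\calA'\oplus\calA'')$, and their intersections have the form $M'_S\times M''_{U}$.

Let $O_S$ be the algebra of forms on $M'_S$ generated by the logarithmic differentials of the equations in $S$. By \cite{Bri}, the algebra $O_S\otimes\Omega^*(M''_U;\BC)$ is quasi-isomorphic to the de Rham algebra of $M'_S\times M''_U$, naturally for inclusions. The Thom--Whitney totalization of the resulting \v Cech object is therefore a model $\calT$ of $M$ over $\BC$. It has a second grading, by the degree in $O_S$, which we call the logarithmic degree.

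The construction is natural for passage to a subarrangement. For a subarrangement with one member, only logarithmic degrees $0$ and $1$ occur. The part of logarithmic degree $0$ computes the cohomology of the ambient space of $\calA''$. Hence each $g_h$ has logarithmic degree $1$. Since the $g_h$ generate, the cohomology of logarithmic degree $j$ lies in degree $j(c-1)$.

Now take, in each logarithmic degree $j$, all elements of degree less than $j(c-1)$ and the cocycles of degree $j(c-1)$. These span a sub-CDGA that maps quasi-isomorphically to both $\calT$ and $\Ho(\calT)$.

For the last statement, $\calA^1\oplus\calA^1$ is the complexification of $\calA^1$.
\end{proof}

\section{Arrangements attached to flat bundles}\label{S:Construction}

\subsection{The construction}

Let $X$ be a closed oriented smooth manifold of dimension $2c$. Let $E^1,\dots,E^c$ be oriented flat real plane bundles on $X$, and put
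\[
E=E^1\oplus\dots\oplus E^c,\qquad r=2c+5 .
\]
Choose a triangulation of $X$ with at least $r$ vertices, so fine that the bundles have trivial holonomy on every union of at most $r$ closed simplices. Write $K_0$ for the set of vertices, $K_2$ for the set of triangles, and $I=K_0\sqcup K_2$.

For a simplex $\sigma$, let $E^i_\sigma$ and $E_\sigma$ be the spaces of flat sections over $\sigma$. Restriction to a face is an isomorphism.

For each vertex $v$ choose a nonzero linear form $\ell^i_v$ on $E^i_v$. We regard it as a form on $E^i_\sigma$ for every $\sigma$ containing $v$. On $V^i=\BR^{K_0}$ define linear forms $f^i_h$, for $h\in I$, by
\[
f^i_v(x)=x_v,\qquad f^i_{uvw}(x)=[vw]\,x_u+[wu]\,x_v+[uv]\,x_w .
\]
Here $[vw]$ is the determinant of $\ell^i_v$ and $\ell^i_w$ in a basis of $E^i_{uvw}$. We choose the $\ell^i_v$ generically, so that these determinants are nonzero and each set of at most $r$ of the forms $f^i_h$ has the largest possible rank. Then $f^i_{uvw}(x)=0$ exactly when the three lines $\ell^i_s=x_s$, for $s=u,v,w$, have a common point.

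\begin{lemma}\label{L:matroid}
Let $S\subset I$ have at most $r$ elements.
\begin{enumerate}
\item The rank of $\{f^i_h\}_{h\in S}$ does not depend on $i$.
\item If $S$ is minimally dependent, then it does not contain exactly one vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a flat trivialization of $E^i$ over the union of the simplices in $S$. The forms $f^i_h$ become the rows of a matrix whose entries are polynomials in the coordinates of the $\ell^i_v$. These polynomials depend only on $S$, and the rank is the generic rank of that matrix. This proves (1).

For (2), evaluate a linear relation at $x_v=\ell^i_v(y)$, where $y$ is a flat section over the same union. All the triangle forms vanish there. So the relation gives a linear relation among the $\ell^i_v$ for the vertices $v\in S$, with nonzero coefficients. Such a relation cannot have a single term.
\end{proof}

Put $V=V^1\oplus\dots\oplus V^c=(\BR^c)^{K_0}$, and set
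\[
f_h=(f^1_h,\dots,f^c_h)\colon V\to\BR^c,\qquad \ell_v=(\ell^1_v,\dots,\ell^c_v)\colon E_v\to\BR^c .
\]
From now on $x_v\in\BR^c$ denotes the $v$-coordinate of $x\in V$. Define
\[
G=\{x\in V: f_\tau(x)\neq0\text{ for all }\tau\in K_2\},\qquad
M=\{x\in G: x_v\neq0\text{ for all }v\in K_0\}.
\]
Both spaces are simply connected. The kernels of the $f_h$ need not form a $c$-arrangement, because large sets of forms see the holonomy. We correct this by passing to a generic section.

Choose a subspace $W^i\subset V^i$ of dimension $r$ on which every independent set of at most $r$ of the $f^i_h$ stays independent. Let $\calA^i$ be the hyperplane arrangement in $W^i$ defined by the $f^i_h$. By Lemma~\ref{L:matroid}, the $\calA^i$ realize the same matroid, of rank $r$. Let $M'$ and $G'$ be the intersections of $M$ and $G$ with $W^1\oplus\dots\oplus W^c$. Thus $M'=M(\calA^1\oplus\dots\oplus\calA^c)$.

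\begin{thm}\label{T:euler}
If $M'$ is formal, then the Euler number $\langle e(E),[X]\rangle$ is zero.
\end{thm}

The proof occupies the rest of this section and the next two. Put $D=(c-1)r$.

\begin{lemma}\label{L:Lefschetz}
The restrictions $\Ho^j(M)\to\Ho^j(M')$ and $\Ho^j(G)\to\Ho^j(G')$ are isomorphisms for $j<D$.
\end{lemma}
\begin{proof}
We treat $M$; the argument for $G$ is the same. The restriction is onto because the classes $g_h$ extend to $M$. So it suffices to compare Betti numbers, using \eqref{E:GM}.

By Lemma~\ref{L:matroid}, an intersection in $V$ has either codimension at least $cr$, or codimension $ck$ with $k<r$. Those of the second kind correspond to the nonzero intersections in the section, with the same order and the same codimensions.

Let $F$ have codimension $d\geq cr$. A chain strictly between $V$ and $F$ has at most $(r-1)+(d-cr)$ elements. So $F$ contributes to \eqref{E:GM} only in degrees
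\[
j\geq d-2-(r-2+d-cr)=D.
\]
The same estimate applies to the origin of the section.
\end{proof}

\subsection{A family of subspaces of $G$}

For a simplex $\sigma$, let $C_\sigma\subset(\BR^c)^\sigma$ be defined by $f_\tau\neq0$ for all triangles $\tau\subset\sigma$. There is a projection $G\to C_\sigma$. We need homotopy sections of these projections that are nested along faces.

\begin{lemma}\label{L:B}
There are a point $a\in M$ and semi-algebraic sets $B_\sigma\subset G$ containing $a$, of dimension at most $c(2c+1)$, such that
\begin{enumerate}
\item $B_{\sigma'}\subset B_\sigma$ whenever $\sigma'\subset\sigma$, and
\item the projection $B_\sigma\to C_\sigma$ is a homotopy equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
For each triangle write $f_{uvw}(x)=\alpha_ux_u+\alpha_vx_v+\alpha_wx_w$, where the $\alpha$'s are invertible diagonal matrices. Since $c\geq3$, we can choose $a$ so that $\alpha_ua_u,\alpha_va_v,\alpha_wa_w$ are linearly independent for every triangle. Then $a\in M$.

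Let $\Omega_v$ be a small convex open semi-algebraic neighborhood of the segment from $0$ to $a_v$. By compactness we may assume that $f_{uvw}(x)\neq0$ whenever $x_u\in\Omega_u$, $x_v\in\Omega_v$ and $x_w=a_w$, and likewise after permuting $u,v,w$. Set
\[
B_\sigma=\{x\in G: x_v\in\Omega_v\text{ for }v\in\sigma,\ x_v=a_v\text{ for }v\notin\sigma\}.
\]
Property (1) is clear. A triangle with a vertex outside $\sigma$ imposes no condition, so $B_\sigma$ projects homeomorphically onto $C_\sigma\cap\prod_{v\in\sigma}\Omega_v$. This is the intersection of the cone $C_\sigma$ with a convex open neighborhood of $0$. Radial scaling gives (2).
\end{proof}

Let $Y=\bigcup_\sigma B_\sigma$. It is a semi-algebraic set of dimension at most $c(2c+1)$, and $D-c(2c+1)=2c-5>0$. Hence
\begin{equation}\label{E:dimY}
\Ho^j(Y)=0\qquad\text{for }j\geq D .
\end{equation}

\subsection{Formality gives a rational section}

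Let $T=(\BR^c\setminus0)^{K_0}$ and $R=\A(G\times T)$. We make $\A(M)$ and $\A(Y)$ into $R$-algebras through the maps
\[
M\to G\times T,\quad x\mapsto(x,x),\qquad\qquad Y\to G\times T,\quad x\mapsto(x,a).
\]
For a bar cochain $s$, let $\epsilon(s)\in\BQ$ be obtained by applying its component of bar degree $0$ to the unit and evaluating the result at $a$. This defines a chain map $\epsilon$ to $\BQ$. We use the same notation for the other bar complexes below.

\begin{prop}\label{P:section}
If $M'$ is formal, then there is a cocycle $s\in\Gamma_R(\A(M),\A(Y))$ of degree $0$ with $\epsilon(s)=1$.
\end{prop}
\begin{proof}
Let $Q=\Ho(G')/\Ho^{\geq D}(G')$, with zero differential. We claim that
\[
g_\tau\mapsto g_\tau\quad(\tau\in K_2),\qquad g_v\mapsto0\quad(v\in K_0)
\]
defines an algebra map $\rho\colon\Ho(M')\to Q$. We check the relations \eqref{E:circuit}.
\begin{itemize}
\item A circuit with $r+1$ elements gives a relation of degree $D$, which is zero in $Q$.
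\item A smaller circuit containing no vertex gives a relation that holds in $\Ho(G')$.
\item A smaller circuit containing a vertex contains at least two, by Lemma~\ref{L:matroid}. Every monomial of its relation is then sent to zero.
\end{itemize}

Now work in the homotopy category of CDGAs. Formality gives an isomorphism $\A(M')\cong\Ho(M')$, which we may take to induce the identity on cohomology. Consider the composite
\[
\varphi\colon\A(M)\to\A(M')\cong\Ho(M')\stackrel{\rho}\longrightarrow Q .
\]

The restriction of $\varphi$ to $\A(T)$ is trivial. Indeed, the minimal model of $T$ has generators $g_v$, which are sent to zero. For odd $c$ it also has generators of degree $2c-3$. These are sent to zero too, since $Q$ vanishes in degrees not divisible by $c-1$.

The restriction of $\varphi$ to $\A(G)$ is an isomorphism on cohomology below degree $D$, by Lemma~\ref{L:Lefschetz}, and $Q^{\geq D}=0$. So it has a relative Sullivan model with generators in degrees at least $D-1$. The obstructions to extending $\A(G)\to\A(Y)$ over these generators lie in $\Ho^{\geq D}(Y)$, which is zero by \eqref{E:dimY}. We obtain a morphism $Q\to\A(Y)$, and hence a morphism $\psi\colon\A(M)\to\A(Y)$.

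On $\A(G)$ the morphism $\psi$ is the restriction to $Y$, and on $\A(T)$ it is trivial. Since $R$ is the homotopy coproduct of $\A(G)$ and $\A(T)$, the morphism $\psi$ is compatible up to homotopy with the two maps from $R$. By the homotopy extension property, $\psi$ is represented by a strict map of $R$-algebras $\calM\to\A(Y)$, where $\calM$ is a relative Sullivan model of $R\to\A(M)$.

This map is a cocycle in $\Gamma_R(\calM,\A(Y))$ with $\epsilon=1$. The map $\Gamma_R(\A(M),\A(Y))\to\Gamma_R(\calM,\A(Y))$ is a quasi-isomorphism that commutes with $\epsilon$, and the result follows.
\end{proof}

\section{A vanishing theorem over one simplex}\label{S:Vanishing}

\subsection{Depth}

Let $\Lambda$ be a graded tensor product of finitely many algebras $\BQ[g]/(g^2)$ with $g$ of degree $c-1$. The module $\BQ$ has a free resolution whose $p$-th term is generated in degree $p(c-1)$.

\begin{definition}
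A finite-dimensional graded $\Lambda$-module $P$ has $\depth P\geq d$ if, for every $p$, the space $\Ext^p_\Lambda(\BQ,P)$ vanishes in internal degrees less than $(d-p)(c-1)$.
\end{definition}

We use the following properties.
\begin{enumerate}
\item[(D1)] For an exact sequence $0\to P'\to P\to P''\to0$ we have
\begin{align*}
\depth P&\geq\min(\depth P',\depth P''),\\
\depth P''&\geq\min(\depth P,\depth P'-1).
\end{align*}
\item[(D2)] If $\Lambda=\Lambda_0\otimes\Lambda_1$ is a splitting of the set of generators, then the depth over $\Lambda$ is at least the depth over $\Lambda_0$.
\item[(D3)] Depth rises by one if all degrees are raised by $c-1$. It also rises by one if both $P$ and $\Lambda$ are tensored with $\BQ[g]/(g^2)$.
\end{enumerate}
Property (D1) is the long exact sequence of $\Ext$. Property (D2) follows from the spectral sequence $\Ext_{\Lambda_1}(\BQ,\Ext_{\Lambda_0}(\BQ,P))\Rightarrow\Ext_\Lambda(\BQ,P)$. The second part of (D3) is the K\"unneth formula, since $\BQ[g]/(g^2)$ is self-injective with socle in degree $c-1$.

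\begin{lemma}\label{L:EPY}
Let $\calB$ be a $c$-arrangement of rank $n$, and let $h_1,\dots,h_n$ be a basis of its matroid. Let $\Lambda$ have $n$ generators, acting as $g_{h_1},\dots,g_{h_n}$. Then $\depth\Ho(M(\calB))\geq n$.
\end{lemma}
\begin{proof}
We use induction on the number of members. If $\calB$ consists of the basis, then $\Ho(M(\calB))=\Lambda$ and (D3) applies.

Otherwise choose a member $h$ outside the basis. Then \eqref{E:delres} is a sequence of $\Lambda$-modules, and its first term has depth at least $n$ by induction. Among the traces of $h_1,\dots,h_n$ on $h$, some $n-1$ form a basis for $\calB^h$. By induction and (D2), $\Ho(M(\calB^h))$ has depth at least $n-1$. After the shift it has depth at least $n$, and (D1) finishes the proof.
\end{proof}

\subsection{The family of line arrangements}\label{S:family}

Fix a simplex $\sigma$ with $n$ vertices. For $x\in C_\sigma$, consider the affine subspaces $L_v(x)=\ell_v^{-1}(x_v)$ of $E_\sigma$, for $v\in\sigma$. They have dimension $c$. Any two meet in exactly one point, and no three meet. Let
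\[
P_\sigma=\{(x,y)\in C_\sigma\times E_\sigma:\ \ell_v(y)\neq x_v\text{ for all }v\in\sigma\}.
\]
The functions $z_v=x_v-\ell_v(y)$ map $P_\sigma$ to $T_\sigma=(\BR^c\setminus0)^\sigma$. They give classes $g_v$ and an action of $\Lambda=\Ho(T_\sigma)$ on $\Ho(P_\sigma)$.

Choose a Euclidean norm on $E_\sigma$ and a constant $\kappa_\sigma$, and set
\[
P^\infty_\sigma=\{(x,y)\in P_\sigma:\ |y|\geq\kappa_\sigma(1+|x|^2)^{1/2}\}.
\]
We take $\kappa_\sigma$ so large that, for all $t\in[0,1]$, the open ball of half this radius meets every $L_v(tx)$ and contains all their pairwise intersections. Proceeding by induction on $\dim\sigma$, we also take it so large that the projection $P_\sigma\to P_{\sigma'}$ carries $P^\infty_\sigma$ into $P^\infty_{\sigma'}$ for each face $\sigma'$.

In each fiber, take the closed ball $|y|\leq\kappa_\sigma(1+|x|^2)^{1/2}$ and remove the open tubes $|z_v|<\delta(x)$, where $\delta$ is smooth, positive and small. By Ehresmann's theorem, the result is a fiber bundle $\ol P\to C_\sigma$. Its fiber $\ol F$ is a compact oriented manifold with corners, of dimension $2c$.

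The fiberwise boundary is the union of the outer part $\partial_\infty$ and of $\partial=\bigcup_v\partial_v$, where $\partial_v$ is given by $|z_v|=\delta(x)$. We write $\partial_{vw}=\partial_v\cap\partial_w$. Triple intersections are empty. The inclusion $(\ol P,\partial_\infty)\subset(P_\sigma,P^\infty_\sigma)$ is a fiber homotopy equivalence.

\begin{lemma}\label{L:resolution}
There is an exact sequence of $\Ho(C_\sigma)\otimes\Lambda$-modules
\begin{equation}\label{E:resolution}
0\to\Ho^*(\ol P)\to\bigoplus_v\Ho^*(\partial_v)\to\bigoplus_{\{v,w\}}\Ho^*(\partial_{vw})\to\Ho^{*+2}(\ol P,\partial)\to0 .
\end{equation}
The cohomology of the fiber of $(\ol P,\partial)$ is concentrated in degree $2$.
\end{lemma}
\begin{proof}
The first three terms form the $E_1$ page of the Mayer--Vietoris spectral sequence for $(\ol P,\partial)$. We first study this complex on one fiber. The three kinds of fibers have cohomology bases consisting of squarefree monomials $g_S=\prod_{v\in S}g_v$, as follows.
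\begin{itemize}
\item For $\ol F$, the monomials with $|S|\leq2$, by the Gysin sequence.
\item For the fiber of $\partial_v$, those with $|S\setminus v|\leq1$. This fiber is homotopy equivalent to the product of $S^{c-1}$ with $L_v$ minus $n-1$ points.
\item For the fiber $S^{c-1}\times S^{c-1}$ of $\partial_{vw}$, those with $S\subset\{v,w\}$.
\end{itemize}
In each case the remaining monomials are zero. The complex therefore splits according to $S$, and each summand is the augmented cochain complex of a connected graph. The graph is the complete graph on $\sigma$ if $S=\emptyset$, a star if $|S|=1$, and a single edge if $|S|=2$. So the complex is exact except at its last term, and only $S=\emptyset$ contributes to the cokernel. This proves the second statement.

By the Leray--Hirsch theorem, the first three terms of \eqref{E:resolution} are free over $\Ho(C_\sigma)$. Filter them by the degree in $\Ho(C_\sigma)$. The associated graded complex is $\Ho(C_\sigma)$ tensored with the complex of the fiber, so it too is exact except at its last term. Hence the Mayer--Vietoris spectral sequence has one nonzero column at $E_2$, which gives \eqref{E:resolution}.
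\end{proof}

\begin{lemma}\label{L:depth}
The $\Lambda$-module $\Ho^{*+2}(\ol P,\partial)$ has depth at least $n-2$.
\end{lemma}
\begin{proof}
Let $\calB$ be the arrangement in $(\BR^c)^\sigma$ given by $z_v=0$ for $v\in\sigma$ and by $f_\tau(z)=0$ for triangles $\tau\subset\sigma$. Since $n<r$, Lemma~\ref{L:matroid} shows that it is a $c$-arrangement. It has rank $n$, and the coordinate subspaces form a basis.

We have $f_\tau(z)=f_\tau(x)$, so the coordinates $(z,y)$ identify $P_\sigma$ with $M(\calB)\times E_\sigma$. In the same way,
\[
\partial_v\simeq M(\calB^v)\times S^{c-1},\qquad \partial_{vw}\simeq M(\calB^{vw})\times S^{c-1}\times S^{c-1},
\]
where $\calB^v$ and $\calB^{vw}$ are the arrangements induced on $z_v=0$ and on $z_v=z_w=0$. The sphere factors carry the classes $g_v$ and $g_w$. The remaining coordinate subspaces form a basis of the induced arrangement.

By Lemma~\ref{L:EPY} and (D3), each of the first three terms of \eqref{E:resolution} has depth at least $n$. Now apply (D1) twice.
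\end{proof}

\subsection{The vanishing theorem}

Let $N^\infty_\sigma\subset N_\sigma\subset G\times E_\sigma$ be the pullbacks of $P^\infty_\sigma\subset P_\sigma$ along $G\to C_\sigma$. They map to $G\times T_\sigma$ by $(x,y)\mapsto(x,z)$. We map $B_\sigma$ to $G\times T_\sigma$ by $x\mapsto(x,(a_v)_{v\in\sigma})$. Thus the generators of $\Lambda$ act as zero on $\Ho(B_\sigma)$.

\begin{prop}\label{P:vanishing}
The restriction $\Ho(N_\sigma)\to\Ho(N^\infty_\sigma)$ is onto. Moreover, if $q\geq1-2c$ and $p+q<n-2c$, then
\[
\Ext^p_{\Ho(G)\otimes\Lambda}\bigl(\Ho(N_\sigma,N^\infty_\sigma),\Ho(B_\sigma)\bigr)^q=0 .
\]
\end{prop}
\begin{proof}
Replace $x$ by $tx$ and let $t$ go to $0$. By the choice of $\kappa_\sigma$, this identifies the fiber of $N^\infty_\sigma$, up to homotopy, with the complement of the $c$-arrangement $\{\ker\ell_v\}$. Its cohomology is generated by the $g_v$, so the first statement follows from the Leray--Hirsch theorem.

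Put $H=\Ho(C_\sigma)$ and $J=\Ho(\ol P,\partial_\infty)$. By Lemma~\ref{L:resolution}, the fiber of $(\ol P,\partial)$ has cohomology only in degree $2$. By Lefschetz duality, the fiber of $(\ol P,\partial_\infty)$ has cohomology only in degree $2c-2$. The bases $C_\sigma$ and $G$ are simply connected, so the Serre spectral sequences of these pairs have a single row. Therefore $J$ and $\Ho(\ol P,\partial)$ are free $H$-modules, and
\[
\Ho(N_\sigma,N^\infty_\sigma)=\Ho(G)\otimes_HJ .
\]

Cup product followed by integration along the fiber gives a pairing $J\otimes_H\Ho(\ol P,\partial)\to H$ of degree $-2c$. On free generators it is the Lefschetz pairing of the fiber, so it is perfect. It is balanced over $\Lambda$, because $\Lambda$ acts by cup product. Hence, as $\Lambda$-modules,
\[
\Hom_H(J,H)^*\cong\Ho^{*+2c}(\ol P,\partial).
\]
This is the module of Lemma~\ref{L:depth} with all degrees lowered by $2(c-1)$. So its depth is at least $n-4$.

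By Lemma~\ref{L:B} we have $\Ho(B_\sigma)\cong H$, with trivial $\Lambda$-action. Since $J$ is free over $H$, change of rings gives
\[
\Ext_{\Ho(G)\otimes\Lambda}\bigl(\Ho(G)\otimes_HJ,\,H\bigr)
\cong\Ext_{H\otimes\Lambda}(J,H)
\cong\Ext_\Lambda\bigl(\BQ,\Hom_H(J,H)\bigr).
\]
A nonzero class in bidegree $(p,q)$ therefore has $q=-m(c-1)$ for an integer $m$, and the depth bound gives $p\geq n-4+m$. If $q\geq1-2c$, then $m\leq2$, since $3(c-1)>2c-1$. In that case
\[
p+q\geq n-4-m(c-2)\geq n-4-2(c-2)=n-2c .\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{S:Proof}

For each simplex $\sigma$, put $R_\sigma=\A(G\times T_\sigma)$ and define four complexes:
\begin{align*}
\Gamma_\sigma&=\Gamma_{R_\sigma}\bigl(\A(N_\sigma),\A(B_\sigma)\bigr),&
\Gamma^0_\sigma&=\Gamma_{\A(G)}\bigl(\A(G\times(E_\sigma\setminus0)),\BQ\bigr),\\
\Gamma^\infty_\sigma&=\Gamma_{R_\sigma}\bigl(\A(N^\infty_\sigma),\A(B_\sigma)\bigr),&
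\Delta_\sigma&=\Hom_\BQ\bigl(\A(E_\sigma\setminus0),\BQ\bigr).
\end{align*}
In $\Gamma^0_\sigma$, the algebra $\A(G)$ acts on $\BQ$ by evaluation at $a$. After the truncation of Definition~\ref{D:trunc}, there are maps
\begin{equation}\label{E:zigzag}
\ol\Gamma_\sigma\longleftarrow\ol\Gamma{}^\infty_\sigma\longrightarrow\ol\Gamma{}^0_\sigma\longleftarrow\Delta_\sigma .
\end{equation}
The first comes from the inclusion $N^\infty_\sigma\subset N_\sigma$. The second comes from the inclusion $N^\infty_\sigma\subset G\times(E_\sigma\setminus0)$ and from evaluation at $a\in B_\sigma$. The third comes from restriction to $\{a\}\times(E_\sigma\setminus0)$. All three commute with the augmentations $\epsilon$ to $\BQ$.

For a face $\sigma'\subset\sigma$ we have maps $N_\sigma\to N_{\sigma'}$, $N^\infty_\sigma\to N^\infty_{\sigma'}$ and $T_\sigma\to T_{\sigma'}$, and an inclusion $B_{\sigma'}\subset B_\sigma$. These give a map from each complex for $\sigma$ to the corresponding complex for $\sigma'$. In this way \eqref{E:zigzag} is a strictly commutative diagram of functors on the face poset.

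For such a functor $\Phi$, let
\[
\Tot\Phi=\bigoplus_\sigma\Phi_\sigma[\dim\sigma]
\]
be the complex of simplicial chains of $X$ with coefficients in $\Phi$. An oriented simplex $\sigma$ is placed in degree $-\dim\sigma$. The augmentation maps $\Tot\Phi$ to the rational simplicial chains of $X$.

\begin{lemma}\label{L:surj}
The map $\Ho^{-2c}(\Tot\ol\Gamma{}^\infty)\to\Ho^{-2c}(\Tot\ol\Gamma)$ is onto.
\end{lemma}
\begin{proof}
Let $\Phi_\sigma$ be the mapping cone of $\ol\Gamma{}^\infty_\sigma\to\ol\Gamma_\sigma$, formed in the internal direction. Since $\Ho(N_\sigma)\to\Ho(N^\infty_\sigma)$ is onto, this map is injective on $E_1$. So the $E_1$ term of the cone is the cokernel, namely the part with $q\geq1-2c$ of the bar cochains of $\Ho(N_\sigma,N^\infty_\sigma)$ with values in $\Ho(B_\sigma)$.

The $E_2$ term of $\Phi_\sigma$ is thus the $\Ext$ group of Proposition~\ref{P:vanishing} for $q\geq1-2c$, and zero otherwise. It vanishes in total degree $n-1-2c=\dim\sigma-2c$, and so does the cohomology of $\Phi_\sigma$. Filtering by $\dim\sigma$ gives $\Ho^{-2c}(\Tot\Phi)=0$, which implies the lemma.
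\end{proof}

\begin{lemma}\label{L:sphere}
The complex $\Tot\ol\Gamma{}^0$ computes the rational homology of the punctured bundle $E\setminus0$. Its augmentation induces the projection to the homology of $X$.
\end{lemma}
\begin{proof}
The cohomology of $G\times(E_\sigma\setminus0)$ is free over $\Ho(G)$, on generators of degrees $0$ and $2c-1$. So the $E_2$ term of $\Gamma^0_\sigma$ is concentrated in $p=0$ and $q\in\{0,1-2c\}$, and the truncation does not change it. Hence $\Delta_\sigma\to\ol\Gamma{}^0_\sigma$ is an isomorphism on $E_2$, and therefore a quasi-isomorphism.

Integration is a natural quasi-isomorphism from the singular chains of $E_\sigma\setminus0$ to $\Delta_\sigma$. Finally, the flat structure identifies the part of $E\setminus0$ over $\sigma$ with $\sigma\times(E_\sigma\setminus0)$, compatibly with faces. So the totalization of these singular chains computes the homology of $E\setminus0$.
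\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:euler}]
Suppose that $M'$ is formal, and let $s$ be the cocycle of Proposition~\ref{P:section}. The maps
\[
M\to N_\sigma,\qquad x\mapsto(x,0),
\]
cover the projections $G\times T\to G\times T_\sigma$ and are compatible with faces. Together with the inclusions $B_\sigma\subset Y$, they carry $s$ to cocycles $s_\sigma\in\ol\Gamma_\sigma$. We have $\epsilon(s_\sigma)=1$, and $s_\sigma$ restricts to $s_{\sigma'}$ for every face $\sigma'$.

Orient the top-dimensional simplices by the orientation of $X$. Then
\[
\sum_{\dim\sigma=2c}s_\sigma
\]
is a cocycle of degree $-2c$ in $\Tot\ol\Gamma$, because the two contributions to each face of codimension one cancel. Its augmentation is the fundamental cycle of $X$.

By Lemma~\ref{L:surj}, its class comes from $\Tot\ol\Gamma{}^\infty$. Map that class to $\Tot\ol\Gamma{}^0$. By Lemma~\ref{L:sphere}, we obtain a class in $\Ho_{2c}(E\setminus0;\BQ)$ that projects to $[X]$. The Gysin sequence of $E$ now gives $e(E)\cap[X]=0$.
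\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
A closed oriented surface $\Sigma$ of genus $2$ carries an oriented flat plane bundle $\xi$ with Euler number $1$ \cite{Mil}. Let $X=\Sigma^c$, and let $E^i$ be the pullback of $\xi$ from the $i$-th factor. Then
\[
\langle e(E),[X]\rangle=\langle e(E^1)\cdots e(E^c),[X]\rangle=1 .
\]
The arrangements $\calA^1,\dots,\calA^c$ of Section~\ref{S:Construction} lie in spaces of dimension $2c+5$ and realize the same matroid. By Theorem~\ref{T:euler}, the complement of their sum is not formal.
\end{proof}

\section{The scope of the result}\label{S:Discussion}

\subsection{Comparison with the formal case}

Suppose that $E^1=E^2$ in Section~\ref{S:Construction}. We may then make the same choices for $i=1$ and $i=2$, so that $\calA^1=\calA^2$. Theorems~\ref{T:formal} and~\ref{T:euler} together give
\[
e(E^1)^2\,e(E^3)\cdots e(E^c)=0 .
\]
This agrees with Chern--Weil theory, since $e(E^1)^2$ is the first Pontryagin class of a flat bundle. The repeated summand that makes configuration spaces formal is therefore also what kills our obstruction.

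\subsection{Consequences for semi-algebraic forms}

The complement in Theorem~\ref{T:main} deformation retracts onto a compact semi-algebraic set. By the main theorem of \cite{HLTV}, the algebra of PA forms on that set is not formal. So no extension of Kontsevich's diagram complex to all $c$-arrangements can map quasi-isomorphically both to PA forms and to cohomology.

\subsection{What is not proved}

We do not construct a model for the complement of a general real subspace arrangement, and we give no criterion that decides formality in all cases.

The formal and non-formal arrangements obtained here have the same matroid, but their relations \eqref{E:circuit} may have different signs. For odd $c$, we do not know whether the matroid together with these signs determines the rational homotopy type of the complement.

Finally, for odd $c$ we have shown only that the least rank of a non-formal $c$-arrangement lies between $2c-2$ and $2c+5$.

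\begin{thebibliography}{99}

\bibitem{BH} P. Boavida de Brito and G. Horel, \emph{On the formality of the little disks operad in positive characteristic}, J. Lond. Math. Soc. (2) \textbf{104} (2021), 634--667.

\bibitem{Bri} E. Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire Bourbaki 1971/72, Lecture Notes in Math. 317, Springer, 1973, 21--44.

\bibitem{CG} X. Z. Cheng and E. Getzler, \emph{Transferring homotopy commutative algebraic structures}, J. Pure Appl. Algebra \textbf{212} (2008), 2535--2542.

\bibitem{CH} J. Cirici and G. Horel, \emph{Mixed Hodge structures and formality of symmetric monoidal functors}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), 1071--1104.

\bibitem{DP} C. De Concini and C. Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem{DS} G. Denham and A. I. Suciu, \emph{Moment-angle complexes, monomial ideals, and Massey products}, Pure Appl. Math. Q. \textbf{3} (2007), 25--60.

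\bibitem{EPY} D. Eisenbud, S. Popescu and S. Yuzvinsky, \emph{Hyperplane arrangement cohomology and monomials in the exterior algebra}, Trans. Amer. Math. Soc. \textbf{355} (2003), 4365--4383.

\bibitem{FY} E. M. Feichtner and S. Yuzvinsky, \emph{Formality of the complements of subspace arrangements with geometric lattices}, J. Math. Sci. (N.Y.) \textbf{140} (2007), 472--479; arXiv:math/0504321.

\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Graduate Texts in Math. 205, Springer, 2001.

\bibitem{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988, Part III.

\bibitem{HLTV} R. Hardt, P. Lambrechts, V. Turchin and I. Voli\'c, \emph{Real homotopy theory of semi-algebraic sets}, Algebr. Geom. Topol. \textbf{11} (2011), 2477--2545.

\bibitem{Kon} M. Kontsevich, \emph{Operads and motives in deformation quantization}, Lett. Math. Phys. \textbf{48} (1999), 35--72.

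\bibitem{LaVo} P. Lambrechts and I. Voli\'c, \emph{Formality of the little $N$-disks operad}, Mem. Amer. Math. Soc. \textbf{230} (2014), no. 1079.

\bibitem{dLS} M. de Longueville and C. A. Schultz, \emph{The cohomology rings of complements of subspace arrangements}, Math. Ann. \textbf{319} (2001), 625--646.

\bibitem{MS} Yu. I. Manin and V. V. Schechtman, \emph{Arrangements of hyperplanes, higher braid groups and higher Bruhat orders}, Adv. Stud. Pure Math. \textbf{17} (1989), 289--308.

\bibitem{MaSu} D. Matei and A. I. Suciu, \emph{Cohomology rings and nilpotent quotients of real and complex arrangements}, Adv. Stud. Pure Math. \textbf{27} (2000), 185--215; arXiv:math/9812087.

\bibitem{Mil} J. Milnor, \emph{On the existence of a connection with curvature zero}, Comment. Math. Helv. \textbf{32} (1958), 215--223.

\bibitem{Sul} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 269--331.

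\bibitem{Yuz} S. Yuzvinsky, \emph{Small rational model of subspace complement}, Trans. Amer. Math. Soc. \textbf{354} (2002), 1921--1945.

\bibitem{Zie} G. M. Ziegler, \emph{On the difference between real and complex arrangements}, Math. Z. \textbf{212} (1993), 1--11.

\end{thebibliography}

\end{document}
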